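\documentclass[a4paper,leqno,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,lmodern}
\usepackage[colorlinks]{hyperref}
\usepackage[textwidth=13.5cm,textheight=21.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}^2}
\newcommand{\geod}{\mathrm{geod}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\ka}{\mathsf{a}}
\newcommand{\kn}{\mathsf{n}}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\newcommand{\Lap}{\Delta^\sharp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
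\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\RE}{Re}

\title{The twisted Ruelle zeta function of a compact hyperbolic orbisurface at zero: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'enard, Frahm and Spilioti determined the behavior at $0$ of the Ruelle zeta function of a compact hyperbolic orbisurface, twisted by an arbitrary irreducible representation of the fundamental group of the unit tangent bundle. In the acyclic case the value is the Reidemeister--Turaev torsion, up to a sign given by a twisted Laplacian. We give a short self-contained proof of their theorem and correct a sign in its first case. All orbital integrals are read off from one explicit primitive of the Green function. The torsion, its Euler structure and its sign are read off from one Morse function.
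\end{abstract}

{\noindent\small\textbf{Keywords} --- hyperbolic orbisurface, twisted Ruelle zeta function, non-unitary representation, Reidemeister--Turaev torsion, Green function.

\noindent\textbf{Mathematics Subject Classification (2020)} --- 11M36; 11F72, 37C30, 57Q10.}

\section*{Introduction}

Let $X$ be a compact oriented hyperbolic orbisurface of genus $g$, with cone points $x_1,\dots,x_r$ of orders $\nu_1,\dots,\nu_r$, and let $X_1$ be its unit tangent bundle. To a complex representation $\rho\colon\pi_1(X_1)\to\GL(V_\rho)$ of dimension $n$ one attaches the Euler product
\[
R(s;\rho)=\prod_{\gamma\textup{ prime}}\det\bigl(\Id-\rho(\gamma)e^{-s\ell(\gamma)}\bigr)
\]
over the prime periodic orbits of the geodesic flow, $\ell(\gamma)$ being the period.

Let $u\in\pi_1(X_1)$ be the class of a regular fiber and $c_j$ that of the fiber over $x_j$, so that $c_j^{\nu_j}=u$. Write $\rho(c_j)=\Id_{n_j}\oplus\, T_j$, where $1$ is not an eigenvalue of $T_j$, and put
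\[
q=2g-2+r .
\]
If $\rho$ is irreducible, then $\rho(u)=e^{-i\pi m}\Id$ with $m\in[-1,1]$. We denote by $\Lap$ the twisted Laplacian of weight $m$ (Section~\ref{ss:lap}), and by $\mult(0;\Lap)$ the algebraic multiplicity of its eigenvalue $0$. Our purpose is to give a short proof of the following result.

\begin{thmalph}[B\'enard--Frahm--Spilioti \cite{BFS}]\label{thm:A}
Let $\rho$ be irreducible and put $\varepsilon=(-1)^{\mult(0;\Lap)}$. The product $R(s;\rho)$ converges on a right half plane and continues meromorphically to $\C$.
\begin{enumerate}
\item If $\rho(u)=\Id$, then
\[
R\Bigl(\frac{s}{2\pi};\rho\Bigr)\sim_{s\to0}\ \varepsilon\,
\frac{s^{\,nq-\sum_j n_j}}{\prod_{j=1}^r|\det(\Id-T_j)|\,\nu_j^{-n_j}} .
\]
\item If $\rho(u)\neq\Id$, then $\rho$ is acyclic and
\[
R(0;\rho)=\varepsilon\,\tor(X_1,\rho,\mathfrak e_\geod,\omega^1).
\]
Here $\tor$ is the sign-refined Reidemeister--Turaev torsion, $\mathfrak e_\geod$ is the Euler structure of the geodesic flow, and $\omega^1$ is the natural homology orientation of $X_1$.
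\end{enumerate}
\end{thmalph}

In \cite[Theorem~A]{BFS} the first formula is printed with $(-\nu_j)^{-n_j}$ in place of $\nu_j^{-n_j}$. That extra sign has to be removed: with it, the formula fails for the trivial representation whenever $r$ is odd (Remark~\ref{rk:sign}). Otherwise the two statements are the same.

The analytic part of Theorem~\ref{thm:A} comes from a factorization. Put $\kappa=m/2$ and write the eigenvalues of $\rho(c_j)$ as $e^{2\pi i\xi_{ja}}$, $a=1,\dots,n$, where
\begin{equation}\label{eq:xi}
\xi_{ja}=\frac{p_{ja}-\kappa}{\nu_j},\qquad p_{ja}\in\{0,\dots,\nu_j-1\}.
\end{equation}
With $\Gam$ denoting Euler's Gamma function, set
\begin{equation}\label{eq:dP}
d=n(g-1)+nq\kappa+\sum_{j,a}\xi_{ja},\qquad
P(z,\xi)=\frac{2\pi}{\Gam(z+\xi)\,\Gam(z+1-\xi)} .
\end{equation}
The number $d$ is an integer (Lemma~\ref{lem:d}).

\begin{thmalph}\label{thm:B}
Let $\rho$ be irreducible. There are a constant $c$ and an entire function $D\not\equiv0$, vanishing at $0$ to order $\mult(0;\Lap)$, such that for $\RE s$ large
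\[
R(s;\rho)=e^{cs}\,\frac{D(s^2-s)}{D(s^2+s)}\;\Xi(s),\qquad
\Xi(s)=\Bigl(\frac{s+\kappa}{s-\kappa}\Bigr)^{d}\,\frac{P(s,-\kappa)^{nq}}{\prod_{j,a}P(s/\nu_j,\xi_{ja})}.
\]
\end{thmalph}

At $s=0$ the quotient of the two values of $D$ is $\varepsilon$, and the reflection formula turns $\Xi$ into the torsion.

\paragraph{Relation to previous results.}
Fried \cite{Fr86} computed the modulus of the leading term for a class of unitary representations. Frahm and Spilioti \cite{FS} treated non-unitary representations of surface groups. The general case is proved in \cite{BFS}, from a heat trace formula that rests on harmonic analysis on the universal cover of $\PSL(2,\R)$, followed by a contour integration of the functional equation of the Selberg zeta function. Humbert and Tao \cite{HT} have since studied generic representations in variable curvature.

Two later papers are close to Theorem~\ref{thm:B}. Jorgenson, Lee and Smajlovi\'c \cite{JLS} use a determinant formula of Gong to find the leading term of $R$ up to sign, for unitary multiplier systems. Jorgenson, Smajlovi\'c and Spilioti \cite{JSS} extend Sarnak's determinant formula \cite{Sa} to the twisted Selberg zeta function considered in \cite{BFS}. Theorem~\ref{thm:B} is the Ruelle counterpart of their formula. Their proof takes the trace formula of \cite{BFS} as its input, so what we offer is a direct and much shorter route rather than a new type of identity.

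Several of our tools are classical. The use of the resolvent in place of the heat operator follows the unitary theory \cite{Fay,He,Fi}. Our integral for the Green function is, after a substitution, the familiar one involving a Chebyshev function (compare \cite{Fay,He}). Computing torsion from the critical circles of a Morse--Bott function is an idea found in \cite{Fr87,FSM}, and the unrefined torsion of Seifert manifolds was computed in \cite{Fr86,Ki}. We have not seen Lemma~\ref{lem:prim}, the main simplification, elsewhere.

\paragraph{Outline of the proof.}
The Green function of weight $m$ depends on one complex coordinate $\alpha$ on the group, and $\RE\alpha$ is half the trace. Hence each orbital integral is an integral along a vertical line or half-line in the $\alpha$-plane. We write down a primitive in the vertical direction. Its jump across the real axis is the hyperbolic term, and its value on the unit circle is the elliptic term. We then integrate the resulting trace formula from $s$ to $s+1$. The hyperbolic terms give $\log R$, and a geometric series turns the other terms into $\log\Xi$. The Plancherel formula, the discrete series, the Selberg zeta function and its functional equation are not needed.

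For the torsion, we pull back a Morse function from $X$ and split each critical circle into two critical points. Cancelling these pairs gives a vector field homotopic to the geodesic one, and the chain complex is triangular. No gluing formula is needed.

No result of \cite{BFS,JLS,JSS} is used. Besides textbook material, we quote two facts on Hilbert--Schmidt operators (Section~\ref{ss:res}) and the Morse-theoretic description of Euler structures (Section~\ref{ss:conv}).

\paragraph{Organization of the paper.}
Section~\ref{sec:prel} fixes notation. The torsion is computed in Section~\ref{sec:tor}, and the trace formula is derived in Section~\ref{sec:trace}. Theorems~\ref{thm:B} and~\ref{thm:A} are proved in Section~\ref{sec:ruelle}.

\section{Preliminaries}\label{sec:prel}

\subsection{The orbisurface and its unit tangent bundle}

Write $X=\Gamma\backslash\H$ with $\Gamma\subset G=\PSL(2,\R)$. Then $X_1=\Gamma\backslash G$, and $\pi_1(X_1)$ is the preimage $\widetilde\Gamma$ of $\Gamma$ in the universal cover $\widetilde G$. We use the same letters for the one-parameter groups
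\[
\kk_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\qquad
\ka_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
\kn_\eta=\begin{pmatrix}1&\eta\\0&1\end{pmatrix}
\]
and for their lifts to $\widetilde G$. Right translations by $\ka_t$ and $\kk_\theta$ define vector fields $\mathfrak X_\geod$ and $\mathfrak X_\rot$ on $X_1$, which are everywhere linearly independent. The second turns unit vectors counterclockwise. We orient $X_1$ by the orientation of $X$ followed by $\mathfrak X_\rot$.

The element $u=\kk_\pi$ generates the center of $\widetilde G$, and $c_j$ is conjugate to $\kk_{\pi/\nu_j}$. In the standard presentation of $\widetilde\Gamma$ (see \cite[Section~2]{Fr86}), the element $c_1\cdots c_r\,u^{-q}$ is a product of commutators. The Gauss--Bonnet formula reads
\begin{equation}\label{eq:GB}
\frac{\Vol(X)}{2\pi}=q-\sum_{j=1}^r\frac1{\nu_j}>0 .
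\end{equation}

The non-trivial conjugacy classes of $\Gamma$ are of two kinds. The elliptic ones are those of $c_j^l$, $1\le l<\nu_j$, with centralizer of order $\nu_j$. The hyperbolic ones are those of $\gamma^l$, $l\geq1$, with $\gamma$ a prime periodic orbit and centralizer generated by $\gamma$. As an element of $\widetilde\Gamma$, the orbit $\gamma$ is conjugate in $\widetilde G$ to $\ka_{\ell(\gamma)}$.

\subsection{Representations of $\pi_1(X_1)$}\label{ss:rep}

By Schur's lemma, $\rho(u)=\lambda\Id$ for a scalar $\lambda$. This is the only use we make of irreducibility.

\begin{lem}\label{lem:d}
We have $|\lambda|=1$. If $\lambda=e^{-2\pi i\kappa}$, then $\rho(c_j)$ is diagonalizable with eigenvalues as in \eqref{eq:xi}, and the number $d$ of \eqref{eq:dP} is an integer.
\end{lem}

\begin{proof}
The relations of $\widetilde\Gamma$ give
\begin{equation}\label{eq:det}
\rho(c_j)^{\nu_j}=\lambda\Id,\qquad \prod_{j}\det\rho(c_j)=\lambda^{nq}.
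\end{equation}
Taking absolute values and using \eqref{eq:GB}, we get $|\lambda|=1$. The first relation now gives \eqref{eq:xi}, and the second says that $nq\kappa+\sum\xi_{ja}\in\Z$.
\end{proof}

Fix a Hermitian norm on $V_\rho$. Since $|\lambda|=1$, the norm of $\rho(\gamma)$ depends only on the image of $\gamma$ in $\Gamma$. The word metric of $\Gamma$ is comparable to $\dist(i,\gamma i)$, and balls in $\H$ have exponential volume. Therefore
\begin{equation}\label{eq:growth}
\|\rho(\gamma)\|\le Ce^{C\dist(i,\gamma i)},\qquad \#\{\gamma\in\Gamma:\dist(i,\gamma i)\le T\}\le Ce^{T}.
\end{equation}
A hyperbolic class of length $\ell$ has a representative with $\dist(i,\gamma i)\le\ell+2\operatorname{diam}X$. So for $\RE s$ large the Euler product converges, and so does the series
\begin{equation}\label{eq:logR}
\log R(s;\rho)=-\sum_{\gamma\textup{ prime}}\ \sum_{l\ge1}\frac{\tr\rho(\gamma^l)}{l}\,e^{-sl\ell(\gamma)},
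\end{equation}
absolutely and locally uniformly.

\subsection{The twisted Laplacian}\label{ss:lap}

A \emph{section} is a function $f\colon\widetilde G\to V_\rho$ such that
\[
f(\gamma h\kk_\theta)=e^{-im\theta}\rho(\gamma)f(h)\qquad(\gamma\in\widetilde\Gamma,\ h\in\widetilde G,\ \theta\in\R).
\]
For $z=\kn_\eta\ka_t\cdot i\in\H$ put $h_z=\kn_\eta\ka_t$. The map $f\mapsto(z\mapsto f(h_z))$ identifies $L^2$ sections with $L^2(\mathcal F;V_\rho)$, where $\mathcal F$ is a compact fundamental polygon with its hyperbolic area $dz$.

Let $\Omega$ be the Casimir operator, normalized so that $-\Omega$ is the non-negative Laplacian on functions on $\H$. The twisted Laplacian is the elliptic operator $\Lap=-\Omega$ on sections. It equals the connection Laplacian minus $m^2/4$. This is the normalization in which the computations of \cite{BFS} are made (see Sections 3.4 and 3.8 there). The number $\mult(0;\Lap)$ is the dimension of the space of sections killed by some power of $\Lap$.

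\section{Reidemeister torsion}\label{sec:tor}

\subsection{Torsion, Euler structures and Morse functions}\label{ss:conv}

We follow Turaev's conventions \cite{Tu90,Tu02}, as summarized in \cite[Section~2]{Ma}. Let $C$ be a chain complex with bases $\mathbf c_i$ of $C_i$ and $\mathbf h_i$ of $H_i(C)$. Choose $\mathbf b_i\subset C_i$ such that $\partial\mathbf b_i$ is a basis of $\partial C_i$. Then
\[
\tau(C)=(-1)^{N(C)}\prod_i\,[\,\partial\mathbf b_{i+1},\mathbf h_i,\mathbf b_i\,/\,\mathbf c_i\,]^{(-1)^{i+1}},
\]
where the bracket is the determinant of the first basis in terms of the second, and
\[
N(C)=\sum_i\Bigl(\sum_{l\le i}\dim C_l\Bigr)\Bigl(\sum_{l\le i}\dim H_l(C)\Bigr).
\]
Given a cell decomposition of $X_1$, order and orient the cells and lift them to the universal cover. The lifts determine an Euler structure $\mathfrak e$. For acyclic $\rho$,
\[
\tor(X_1,\rho,\mathfrak e,\omega^1)=\bigl(\sign\tau(C_*(X_1;\R))\bigr)^n\;\tau(C_*(X_1;V_\rho)).
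\]
In the twisted complex each cell contributes $n$ consecutive basis vectors. In the real complex the homology basis must be positive for $\omega^1$. This orientation is given by a point, any basis of $H_1$, the dual basis of $H_2$ for the intersection pairing, and $[X_1]$. With these conventions a circle with holonomy $U$ has torsion $\pm\det(\Id-U)^{-1}$, as in \cite{BFS}.

Turaev identified Euler structures with classes of nowhere vanishing vector fields, and $\mathfrak e_\geod$ is the class of $\mathfrak X_\geod$. We use this identification in the following form, which is valid on any closed $3$-manifold (\cite{HL}; see \cite[Lemmas~2.1 and~2.2]{Ma}).

\begin{quote}
\textbf{(M)} Let $Y$ be the gradient of a Morse function and assume the Smale condition. The torsion can be computed from the cell decomposition by descending manifolds. Suppose that disjoint arcs join the critical points in pairs, each pair having indices of opposite parity, and lift the two cells of each pair to the ends of a lift of its arc. The resulting Euler structure is the class of any nowhere vanishing vector field that equals $Y$ outside disjoint balls around the arcs.
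\end{quote}

(The reference uses a single ball. Disjoint balls can be joined into one by thin tubes.)

\subsection{The torsion of the unit tangent bundle}

\begin{thm}\label{thm:tor}
If $\rho(u)=\lambda\Id$ with $\lambda\ne1$, then $\rho$ is acyclic and
\[
\tor(X_1,\rho,\mathfrak e_\geod,\omega^1)=T(\rho):=\frac{\det(\Id-\rho(u))^{q}}{\prod_{j=1}^r\det(\Id-\rho(c_j))}.
\]
\end{thm}

By \eqref{eq:det}, no factor of $T(\rho)$ vanishes. Also by \eqref{eq:det}, and because $q-r$ is even, $T(\rho)$ is unchanged when $\rho(u)$ and all the $\rho(c_j)$ are inverted. So the choice between left and right actions in the twisted complex plays no role. The proof takes up the rest of this section.

\subsubsection{A Morse function}

Decompose $X$ into the following cells:
\begin{itemize}
\item a regular vertex $x_0$ and the vertices $x_1,\dots,x_r$;
\item standard loops $A_1,B_1,\dots,A_g,B_g$ at $x_0$, and edges $E_j$ from $x_0$ to $x_j$, $1\le j\le r$;
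\item one positively oriented face $F$.
\end{itemize}
Take a Morse function on $X$ that realizes this decomposition, has the value $\dim\sigma$ at the critical point of the cell $\sigma$, and equals $|z|^2$ in an orbifold chart at each vertex. Let $f$ be its pull-back by $\pr\colon X_1\to X$.

The critical set of $f$ consists of one fiber $S_\sigma$ for each cell $\sigma$. Near $S_\sigma$ there are coordinates $(w,t)\in D^2\times\R/2\pi\Z$ in which $S_\sigma=\{w=0\}$, the coordinate $t$ increases along $\mathfrak X_\rot$, and $f=\dim\sigma\pm w_1^2\pm w_2^2$. (Over $x_j$, a unit vector at $z$ with direction $\theta$ has coordinates $w=ze^{-i\theta}$, $t=\nu_j\theta$.)

Choose a metric that is a product in these coordinates, and bump functions $\chi_\sigma(w)$ equal to $1$ near $w=0$. For small $\delta>0$, let $Y$ be the gradient of
\[
f-\delta\sum_\sigma\chi_\sigma(w)\cos t .
\]
Near the circles $Yf=|\nabla f|^2$, and elsewhere $Yf=|\nabla f|^2+O(\delta)$. Hence
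\begin{equation}\label{eq:Yf}
Yf>0\quad\text{outside }\textstyle\bigcup_\sigma S_\sigma .
\end{equation}
A small change of the metric away from the circles achieves the Smale condition and preserves \eqref{eq:Yf}.

Each $S_\sigma$ carries two critical points, and there are no others. The one at $t=0$ has index $\dim\sigma$, and we call its cell $\sigma$ again. The one at $t=\pi$ has index $\dim\sigma+1$. We call its cell $\sigma'$ and orient it as $\partial_t\wedge\sigma$. We join the two points by the arc $\{w=0,\ 0\le t\le\pi\}$ and lift the cells as in (M). In each degree, the unprimed cells are listed first, and the primed cells follow the order of the corresponding unprimed ones.

\subsubsection{The Euler structure}

On $S_\sigma$, the field $Y$ is a positive multiple of $\sin t\;\partial_t$. Let $Y_1=Y-\sum_\sigma\chi'_\sigma\partial_t$, where $\chi'_\sigma\ge0$ is supported in a thin ball around the arc and is large on the arc. On the circles, $Y_1$ is a negative multiple of $\mathfrak X_\rot$. Off the circles, $Y_1f=Yf>0$ while $\mathfrak X_\rot f=0$. So the segment from $Y_1$ to $-\mathfrak X_\rot$ consists of nowhere vanishing fields. The same is true of the segment from $-\mathfrak X_\rot$ to $\mathfrak X_\geod$. By (M), our lifts define the Euler structure $\mathfrak e_\geod$.

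\subsubsection{The twisted complex}

Write $C_i(X_1;V_\rho)=U_i\oplus U'_{i-1}$, where $U_i$ and $U_i'$ are spanned by the cells $\sigma$ and $\sigma'$ with $\dim\sigma=i$. By \eqref{eq:Yf}, no gradient line joins two different circles on the same level of $f$. The component $U_i'\to U_i$ of $\partial$ is therefore block diagonal. The two halves of $S_\sigma$ give the block $\rho(S_\sigma)-\Id$, where $\rho(S_\sigma)$ is conjugate to $\rho(c_j)$ if $\sigma=x_j$ with $j\ge1$, and equals $\rho(u)$ otherwise.

These blocks are invertible. Hence $C_i=\partial U_i'\oplus U'_{i-1}$ and $\partial$ is injective on $U'_{i-1}$, so the complex is acyclic. Taking for $\mathbf b_i$ the given basis of $U_{i-1}'$, we obtain
\[
\tau(C_*(X_1;V_\rho))=\prod_\sigma\det(\rho(S_\sigma)-\Id)^{(-1)^{\dim\sigma+1}}=T(\rho).
\]
Indeed, the exponent of $\det(\rho(u)-\Id)$ is $-1+(2g+r)-1=q$, and the number of cells of $X$ is even.

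\subsubsection{The sign}

It remains to show that $\tau(C_*(X_1;\R))>0$. Let $M=\{f\le1/2\}$. It is a union of solid tori over discs $D_0,\dots,D_r$, with cores $x_0',\dots,x_r'$. Relative to $M$, the cell $\sigma'$ of an edge $\sigma$ is homologous to the annulus of fibers over $\sigma$. A regular fiber near $x_j$ is homologous to $\nu_jx_j'$. Thus
\[
\partial E_j=x_j-x_0,\qquad \partial E_j'=x_0'-\nu_jx_j',
\]
and $x_j',A_i,B_i,A_i',B_i',F'$ are cycles, with $F'=[X_1]$.

To find $\partial F$, take a unit vector field on $X\setminus\bigcup_{j\geq0}D_j$ that points radially away from $x_j$ along $\partial D_j$ for $j\ge1$. By the Poincar\'e--Hopf theorem, its index around $D_0$ is $2-2g-r=-q$. Its graph is a cycle relative to $M$ which covers the face once, so it is homologous to $F$ plus a combination of primed edges. The boundary of the graph is $qx_0'-\sum_{j\ge1}x_j'$. By \eqref{eq:GB},
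\[
\partial F\equiv\frac{\Vol(X)}{2\pi}\,x_0'\quad\text{modulo }\partial E_1',\dots,\partial E_r'.
\]

Put $\mathbf A=(A_1,B_1,\dots,A_g,B_g)$, $\mathbf E=(E_1,\dots,E_r)$ and $\mathbf x=(x_0,\dots,x_r)$. The formulas above show that $(x_0,\mathbf A,\mathbf A',F')$ is a homology basis. The classes in $\mathbf A'$ are the tori over the loops in $\mathbf A$. So the intersection matrix of $\mathbf A$ with $\mathbf A'$ is, up to an overall sign, the intersection matrix of $X$, and it has determinant $1$. The basis is therefore positive for $\omega^1$.

With $\mathbf b_1=\mathbf E$ and $\mathbf b_2=(F,\mathbf E')$, the determinants in degrees $0$ to $3$ are
\begin{gather*}
[\partial\mathbf E,x_0\,/\,\mathbf x]=(-1)^r,\qquad
[\partial F,\partial\mathbf E',\mathbf A,\mathbf E\,/\,\mathbf A,\mathbf E,\mathbf x']=\frac{\Vol(X)}{2\pi}\prod_{j=1}^r(-\nu_j),\\
[\mathbf A',F,\mathbf E'\,/\,F,\mathbf A',\mathbf E']=1,\qquad [F'/F']=1 .
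\end{gather*}
For the second one, note that $(r+1)(2g+r)$ is even. The product of the four signs is $+1$. Finally, modulo $2$ the partial sums of the $\dim C_i$ are $r+1,r,1,0$, and those of the $\dim H_i$ are $1,1,1,0$. So $N(C)$ is even, and Theorem~\ref{thm:tor} is proved.\qed

\section{A trace formula for the resolvent}\label{sec:trace}

In this section $s$ and $s_0$ are large real numbers, with $s_0$ fixed. We write $\psi=\Gam'/\Gam$.

\subsection{The Green function}

For a matrix $h=(h_{ab})$ of determinant $1$, put
\[
\alpha(h)=\tfrac12(h_{11}+h_{22})+\tfrac i2(h_{12}-h_{21}).
\]
Then $\alpha(\kk_\theta\ka_t\kk_{\theta'})=e^{i(\theta+\theta')}\cosh(t/2)$. On $\widetilde G$ we can therefore write
\[
\alpha=x+iy=\sigma e^{i\varphi},\qquad \sigma=\cosh(t/2)\ge1,\quad\varphi=\theta+\theta'\in\R,
\]
where $t=\dist(i,hi)$ and $\varphi$ is continuous. On functions of $(\sigma,\varphi)$, the usual expression of the Casimir operator in polar coordinates becomes
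\begin{equation}\label{eq:cas}
\begin{split}
4\Omega&=4\partial_t^2+4\coth t\,\partial_t-\cosh^{-2}(t/2)\,\partial_\varphi^2\\
&=(\sigma^2-1)\partial_\sigma^2+(3\sigma-\sigma^{-1})\partial_\sigma-\sigma^{-2}\partial_\varphi^2 .
\end{split}
\end{equation}
Define a function $Q_s$ on $[1,\infty)$ by
\[
Q_s(\cosh w)=-\frac{e^{-(2s-1)w}}{2s-1},\qquad\text{so that}\qquad Q_s'(\cosh w)=\frac{e^{-(2s-1)w}}{\sinh w}\qquad(w>0).
\]
Up to a constant, $Q_s'$ is a Green function of hyperbolic $3$-space. We descend to dimension two by setting, for $\sigma>1$,
\begin{equation}\label{eq:phi}
\phi_s=\frac1{4\pi}\int_\R e^{m(v+i\varphi)}\,Q_s'(\sigma\cosh v)\,dv .
\end{equation}

\begin{lem}\label{lem:green}
\begin{enumerate}
\item $\Omega\phi_s=s(s-1)\phi_s$ for $\sigma>1$, and $\phi_s=O(e^{-st})$ as $t\to\infty$.
\item As $t\to0$, $\phi_s(\ka_t)=-\frac1{2\pi}\log t+O(1)$ and $t\,\partial_t\phi_s(\ka_t)\to-\frac1{2\pi}$.
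\item $\phi_s-\phi_{s_0}$ extends continuously to $\widetilde G$. Its value at the identity is
\[
-\tfrac1{4\pi}\bigl(\psi(s+\kappa)+\psi(s-\kappa)-\psi(s_0+\kappa)-\psi(s_0-\kappa)\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
1. Apply \eqref{eq:cas} under the integral sign. After two integrations by parts, the operator $-\partial_\varphi^2$ becomes $\partial_v^2$ acting on $Q_s'(\sigma\cosh v)$. With $\zeta=\sigma\cosh v$, the chain rule gives
\[
\bigl((\sigma^2-1)\partial_\sigma^2+(3\sigma-\sigma^{-1})\partial_\sigma+\sigma^{-2}\partial_v^2\bigr)Q_s'(\zeta)
=\bigl((\zeta^2-1)\partial_\zeta^2+3\zeta\partial_\zeta\bigr)Q_s'(\zeta).
\]
For $\zeta=\cosh w$ the last operator is $\partial_w^2+2\coth w\,\partial_w$, which multiplies $Q_s'$ by $(2s-1)^2-1=4s(s-1)$. The decay follows from $Q_s'(\zeta)=O(\zeta^{-2s})$.

2. If $\cosh w=\sigma\cosh v$, then $\sinh^2w=\sinh^2(t/2)+\sigma^2\sinh^2v$. So for $|v|\le1$ the integrand of \eqref{eq:phi} is $(t^2/4+v^2)^{-1/2}+O(1)$, and the rest of the integral is bounded. This gives the first assertion. The differential equation then gives $\partial_t(\sinh t\,\partial_t\phi_s)=O(t|\log t|)$. Thus $t\,\partial_t\phi_s$ has a limit, which must be $-1/2\pi$.

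3. The difference $Q_s'-Q_{s_0}'$ is continuous on $[1,\infty)$, so dominated convergence applies. At the identity, the substitution $t=2|v|$ gives
\[
\frac1{4\pi}\int_0^\infty(e^{\kappa t}+e^{-\kappa t})\,\frac{e^{-st}-e^{-s_0t}}{1-e^{-t}}\,dt .
\]
We conclude by Gauss's formula
\begin{equation}\label{eq:gauss}
\psi(z')-\psi(z)=\int_0^\infty\frac{e^{-zt}-e^{-z't}}{1-e^{-t}}\,dt\qquad(z,z'>0).\qedhere
\end{equation}
\end{proof}

\subsection{The pre-trace formula}\label{ss:res}

We need two standard facts.
\begin{itemize}
\item[(a)] If $K$ is Hilbert--Schmidt, the Carleman determinant $\det_2(1+zK)$ is entire in $z$ and equals $1$ at $z=0$. Its order at $z\neq0$ is the algebraic multiplicity of the eigenvalue $-1/z$ of $K$. Its logarithmic derivative is $\Tr((1+zK)^{-1}K-K)$. See \cite[Chapter~IV]{GK}.
\item[(b)] The trace of a trace class operator on $L^2(\mathcal F;V_\rho)$ with continuous kernel is the integral over the diagonal of the pointwise trace of the kernel. See \cite{Br}.
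\end{itemize}

For a section $f$ put $K_sf(h)=\int_{\H}\phi_s(h^{-1}h_w)f(h_w)\,dw$. This is again a section, and the kernel of $K_s$ on $\mathcal F\times\mathcal F$ is
\[
\sum_{\gamma\in\Gamma}\phi_s(h_z^{-1}\gamma h_w)\,\rho(\gamma).
\]
Each term is independent of the lift of $\gamma$ to $\widetilde\Gamma$, because $\phi_s(uh)=e^{i\pi m}\phi_s(h)$. By \eqref{eq:growth} and Lemma~\ref{lem:green}, finitely many terms have logarithmic singularities and the others converge uniformly. So $K_s$ is Hilbert--Schmidt.

\begin{lem}\label{lem:D}
Put $\mu_0=s_0^2-s_0$ and $D(\mu)=\det_2(1+(\mu-\mu_0)K_{s_0})$. The entire function $D$ vanishes at $0$ to order $\mult(0;\Lap)$, and
\begin{equation}\label{eq:pre}
\frac{D'}{D}(s^2-s)=\sum_{\gamma\in\Gamma}\tr\rho(\gamma)\int_{\mathcal F}(\phi_s-\phi_{s_0})(h_z^{-1}\gamma h_z)\,dz .
\end{equation}
\end{lem}

\begin{proof}
Let $\mu=s^2-s$. By Lemma~\ref{lem:green} and Green's formula on the complement of a small disc, the Hermitian kernel $\phi_s(h_z^{-1}h_w)$ is a fundamental solution of $-\Omega+\mu$ on $\H$, in either variable. A smooth section and its derivatives grow at most exponentially, by \eqref{eq:growth}. Using a partition of unity, we get $K_s(\Lap+\mu)f=f$ for smooth sections, and $(\Lap+\mu)K_sf=f$ in the sense of distributions for $L^2$ sections. By elliptic regularity, $K_s$ is the resolvent $(\Lap+\mu)^{-1}$.

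In particular, the generalized eigenspace of $K_{s_0}$ for $1/\mu_0$ is the generalized kernel of $\Lap$, and (a) gives the order of $D$ at $0$. The resolvent identity $K_s-K_{s_0}=(\mu_0-\mu)K_sK_{s_0}$ shows that $K_s-K_{s_0}$ is of trace class and, by (a), that its trace is $(D'/D)(\mu)$. Its kernel is continuous by Lemma~\ref{lem:green}, so (b) gives \eqref{eq:pre}.
\end{proof}

\subsection{The orbital integrals}

In the next lemma we take $-\pi<\varphi<\pi$ and regard $\phi_s$ as a function of $x+iy$.

\begin{lem}\label{lem:prim}
For $\sigma\ge1$ and $0<|\varphi|<\pi$, put
\[
\Phi_s=\frac i{4\pi}\int_\R\frac{e^{m(v+i\varphi)}}{\sinh(v+i\varphi)}\,Q_s(\sigma\cosh v)\,dv .
\]
Then $\partial_y\Phi_s=\phi_s$ for $\sigma>1$. Consequently, for $\ell>0$ and $0<\theta<\pi$,
\begin{align}
\int_\R\phi_s(\cosh\tfrac\ell2+iy)\,dy&=\frac{e^{-(s-1/2)\ell}}{2(2s-1)},\label{eq:hyp}\\
\int_{\sin\theta}^\infty\phi_s(\cos\theta+iy)\,dy&=\frac{i}{4\pi(2s-1)}\int_\R\frac{e^{m(v+i\theta)}}{\sinh(v+i\theta)}\,e^{-(2s-1)|v|}\,dv.\label{eq:ell}
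\end{align}
\end{lem}

\begin{proof}
We have $\partial_y=\sin\varphi\,\partial_\sigma+\sigma^{-1}\cos\varphi\,\partial_\varphi$. On the first factor of the integrand $\partial_\varphi$ acts as $i\partial_v$, and we integrate this term by parts. The effect of $\partial_y$ is then to replace $Q_s$ by
\[
(\sin\varphi\cosh v-i\cos\varphi\sinh v)\,Q_s'=-i\sinh(v+i\varphi)\,Q_s'.
\]
The denominator cancels, and we are left with \eqref{eq:phi}.

The function $\Phi_s$ is continuous up to $\sigma=1$ and tends to $0$ at infinity along vertical lines. So the left side of \eqref{eq:ell} is $-\Phi_s(e^{i\theta})$, which is the right side.

With $x=\cosh(\ell/2)$, the left side of \eqref{eq:hyp} is $\Phi_s(x-i0)-\Phi_s(x+i0)$. By the Plemelj formula,
\[
\frac1{\sinh(v-i0)}-\frac1{\sinh(v+i0)}=2\pi i\,\delta_0(v),
\]
so this jump equals $-\frac12Q_s(x)$.
\end{proof}

\subsection{The trace formula}

\begin{thm}\label{thm:trace}
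There is a constant $c_0$ such that, for large $s$,
\[
\frac{d}{ds}\log D(s^2-s)=I(s)+H(s)+E(s)+c_0(2s-1),
\]
where, with $\theta_{jl}=\pi l/\nu_j$,
\begin{align*}
I(s)&=-\frac{n\Vol(X)}{4\pi}\,(2s-1)\bigl(\psi(s+\kappa)+\psi(s-\kappa)\bigr),\\
H(s)&=\sum_{\gamma\textup{ prime}}\ \sum_{l\ge1}\tr\rho(\gamma^l)\,\frac{\ell(\gamma)\,e^{-sl\ell(\gamma)}}{1-e^{-l\ell(\gamma)}},\\
E(s)&=\sum_{j=1}^r\sum_{l=1}^{\nu_j-1}\frac{i\tr\rho(c_j^l)}{2\nu_j\sin\theta_{jl}}\int_\R\frac{e^{m(v+i\theta_{jl})}}{\sinh(v+i\theta_{jl})}\,e^{-(2s-1)|v|}\,dv .
\end{align*}
\end{thm}

\begin{proof}
Multiply \eqref{eq:pre} by $2s-1$. The terms involving $s_0$ will make up $c_0(2s-1)$. The identity element gives $I(s)$, by Lemma~\ref{lem:green}. Group the other elements into conjugacy classes. The sum over the class of $\gamma$ unfolds to $\tr\rho(\gamma)$ times the integral of $\phi_s(h_z^{-1}\gamma h_z)$ over the quotient of $\H$ by the centralizer of $\gamma$.

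For a hyperbolic class $\gamma^l$, conjugate $\gamma^l$ to $\ka_\ell$, where $\ell=l\ell(\gamma)$. The points $\ka_t\kn_\eta\cdot i$ with $0\le t<\ell(\gamma)$ form a fundamental domain for the centralizer, with area element $dt\,d\eta$. We have
\[
\alpha(\kn_{-\eta}\ka_\ell\kn_\eta)=\cosh\tfrac\ell2+i\eta\sinh\tfrac\ell2,\qquad|\varphi|<\tfrac\pi2 .
\]
The integral is thus $\ell(\gamma)/\sinh(\ell/2)$ times \eqref{eq:hyp}. This gives $H(s)$.

For an elliptic class $c_j^l$, conjugate $c_j^l$ to $\kk_\theta$, where $\theta=\theta_{jl}$. The area of the quotient in polar coordinates is $(2\pi/\nu_j)\sinh t\,dt$, and
\[
\alpha(\ka_{-t}\kk_\theta\ka_t)=\cos\theta+i\sin\theta\cosh t,\qquad0<\varphi<\pi .
\]
The integral is thus $2\pi/(\nu_j\sin\theta)$ times \eqref{eq:ell}. This gives $E(s)$.
\end{proof}

\section{The twisted Ruelle zeta function}\label{sec:ruelle}

\subsection{Factorization and meromorphic continuation}

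\begin{lem}\label{lem:J}
Let $J(s)=\int_s^{s+1}(I(z)+E(z))\,dz$. There is a constant $c_1$ such that $J(s)=\log\Xi(s)+c_1s$ for large real $s$.
\end{lem}

\begin{proof}
We first compare derivatives, writing $\doteq$ for equality up to an additive constant. Put
\[
\Psi(z,\xi)=\psi(z+\xi)+\psi(z+1-\xi)=-\partial_z\log P(z,\xi),\qquad
\beta(s)=\frac1{s-\kappa}-\frac1{s+\kappa}.
\]
The recurrence $\psi(z+1)=\psi(z)+1/z$ gives
\begin{equation}\label{eq:dI}
I(s)-I(s+1)\doteq\frac{n\Vol(X)}{2\pi}\Bigl(\Psi(s,-\kappa)+\bigl(\kappa+\tfrac12\bigr)\beta(s)\Bigr).
\end{equation}

Next fix an eigenvalue $e^{2\pi i\xi}$ of $\rho(c_j)$, with $\nu=\nu_j$ and $\xi=(p-\kappa)/\nu$. Put $\omega=e^{2\pi i/\nu}$ and $\theta=\pi l/\nu$, so that $e^{2\pi il\xi}e^{im\theta}=\omega^{pl}$. With $t=2v$, this eigenvalue contributes
\[
\int_\R S(t)\sign(t)\,e^{\kappa t-s|t|}\,dt
\]
to $E(s)-E(s+1)$, where
\[
S(t)=\frac1\nu\sum_{l=1}^{\nu-1}\frac{i\,\omega^{pl}\sinh(t/2)}{2\sin\theta\,\sinh(t/2+i\theta)}
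=\frac1\nu\sum_{l=1}^{\nu-1}\Bigl(\frac{\omega^{pl}}{1-\omega^{-l}e^{-t}}-\frac{\omega^{pl}}{1-\omega^{-l}}\Bigr).
\]
Add and subtract the term $l=0$ of the first fraction, and expand in a geometric series. This yields
\[
S(t)=\frac{e^{-pt}}{1-e^{-\nu t}}-\frac1{\nu(1-e^{-t})}+C,\qquad C=\frac{2p+1}{2\nu}-\frac12,
\]
where the constant $C$ is determined by $S(0)=0$. The contribution is therefore
\[
\int_0^\infty e^{-st}\Bigl(\frac{e^{-\nu\xi t}+e^{-\nu(1-\xi)t}}{1-e^{-\nu t}}-\frac{e^{\kappa t}+e^{-(1+\kappa)t}}{\nu(1-e^{-t})}+C\,(e^{\kappa t}-e^{-\kappa t})\Bigr)dt .
\]
By \eqref{eq:gauss}, applied to the difference between two values of $s$, this is
\begin{equation}\label{eq:dE}
\doteq\frac1\nu\Psi(s,-\kappa)-\frac1\nu\Psi(s/\nu,\xi)+C\beta(s).
\end{equation}

Now add \eqref{eq:dI} and the terms \eqref{eq:dE} for all $j$ and $a$. By \eqref{eq:GB}, the coefficient of $\Psi(s,-\kappa)$ is $nq$, and that of $\beta(s)$ is
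\[
\bigl(\kappa+\tfrac12\bigr)\Bigl(nq-\sum_{j,a}\frac1{\nu_j}\Bigr)+\sum_{j,a}\Bigl(\frac{2p_{ja}+1}{2\nu_j}-\frac12\Bigr)
=nq\kappa+\frac{n(q-r)}2+\sum_{j,a}\xi_{ja}=d .
\]
Hence $-J'\doteq-\Xi'/\Xi$, and $J-\log\Xi$ is an affine function of $s$.

To find its constant term, let $s\to\infty$. We have $E(z)=O(1/z)$, and $\psi(z+\kappa)+\psi(z-\kappa)=2\log(z-\frac12)+O(z^{-2})$. So
\[
J(s)=-\frac{n\Vol(X)}{\pi}\,s\log s+O(1/s).
\]
Stirling's formula gives $\log P(z,\xi)=-2z\log z+2z+O(1/z)$. Thus both $J$ and $\log\Xi$ are linear combinations of $s\log s$ and $s$ up to $O(1/s)$, and the constant term is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:logR}, $\int_s^{s+1}H(z)\,dz=-\log R(s;\rho)$. Integrating Theorem~\ref{thm:trace} from $s$ to $s+1$, we get
\[
\frac{D(s^2+s)}{D(s^2-s)}=R(s;\rho)^{-1}\,e^{J(s)+2c_0s}.
\]
With Lemma~\ref{lem:J}, this is the asserted formula for large real $s$. Since $d\in\Z$, the right side of that formula is meromorphic on $\C$, so the identity holds on the half plane of convergence. The order of $D$ at $0$ is given by Lemma~\ref{lem:D}.
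\end{proof}

\subsection{Fried's conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Convergence was shown in Section~\ref{ss:rep}, and Theorem~\ref{thm:B} provides the meromorphic continuation. As $s\to0$, the quotient $(s^2-s)/(s^2+s)$ tends to $-1$. Hence $D(s^2-s)/D(s^2+s)\to\varepsilon$, and
\[
R(s;\rho)\sim_{s\to0}\varepsilon\,\Xi(s).
\]
The reflection formula gives
\[
P(0,\xi)=2\sin\pi\xi=ie^{-i\pi\xi}(1-e^{2\pi i\xi}),\qquad P(z,0)\sim_{z\to0}2\pi z .
\]

Suppose that $\rho(u)=\Id$, so that $\kappa=0$. For each $j$, exactly $n_j$ of the $\xi_{ja}$ vanish. The others lie in $(0,1)$, where $2\sin\pi\xi=|1-e^{2\pi i\xi}|$. Therefore
\[
\Xi\Bigl(\frac s{2\pi}\Bigr)\sim_{s\to0}\frac{s^{nq}}{\prod_j(s/\nu_j)^{n_j}\,|\det(\Id-T_j)|},
\]
which is the first assertion.

Suppose that $\rho(u)\ne\Id$. Then neither $\kappa$ nor any $\xi_{ja}$ is an integer, and
\[
\Xi(0)=(-1)^d\;i^{\,n(q-r)}\,e^{i\pi(nq\kappa+\sum\xi_{ja})}\,\frac{(1-e^{-2\pi i\kappa})^{nq}}{\prod_{j,a}(1-e^{2\pi i\xi_{ja}})}
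=(-1)^d\,e^{i\pi d}\,T(\rho)=T(\rho).
\]
Theorem~\ref{thm:tor} now gives the second assertion.
\end{proof}

\begin{rmrk}\label{rk:sign}
The sign in the first assertion can be checked independently for the trivial representation, where $\varepsilon=-1$ and $n_j=1$. The classical Selberg zeta function $Z$ has a simple zero at $1$, and its functional equation shows that $Z(s)/Z(1-s)>0$ for $0<s<1$. So
\[
R(s)=\frac{Z(s)}{Z(1-s)}\cdot\frac{Z(1-s)}{Z(1+s)}<0\qquad\text{for small }s>0 .
\]
This agrees with Theorem~\ref{thm:A}, whereas the formula printed in \cite{BFS} has the sign $(-1)^{r+1}$. The discrepancy arises in the proof of \cite[Corollary~4.1.4]{BFS}. There the sum of the powers $1,\dots,\nu_j-1$ of an eigenvalue of $\rho(c_j)$ is taken to be $-1$, but for the eigenvalue $1$ it is $\nu_j-1$. Correcting this lowers the order of the twisted Selberg zeta function at $0$ by $\sum_jn_j$ and removes the extra sign.
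\end{rmrk}

\end{document}
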